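# Simpler and smaller element-kernels for d-Hitting Set via Bloom filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Xiao proved that $d$-Hitting Set has a one-sided randomized kernel with $O(k\log^3k)$ elements and, by a different construction, a deterministic kernel with $O(k^{7/4}\log^{3/2}k)$ elements. We derive both theorems from one short construction. It stores the prefixes of a solution in Bloom filters and certifies, by testing $O(k\log k)$ strings, that the filters accept no other element. The proof also lowers the deterministic bound to $O(k^{1+1/(d-1)}\log^{7/2}k)$.

## 1. Introduction

An instance $(U,\mathcal S,k)$ of $d$-Hitting Set consists of a family $\mathcal S$ of subsets of $U$, each of size at most $d$, and an integer $k$. A *solution* is a set of at most $k$ elements that meets every member of $\mathcal S$. Throughout, $d\ge3$ is fixed, constants in $O(\cdot)$ may depend on $d$, and logarithms are binary.

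A *kernel* maps an instance in polynomial time to an equivalent instance whose size and parameter are bounded in terms of $k$. A *one-sided randomized kernel* has the same size guarantee. It always maps NO-instances to NO-instances, and it maps each YES-instance to a YES-instance with probability at least $3/4$.

### Previous results

The sunflower kernel has $O(k^d)$ sets and elements [3, 6]. Abu-Khzam [1] reduced the number of elements to $O(k^{d-1})$. This exponent stood until Sheng and Xiao [10, Theorems 1.1 and 1.2] obtained the following kernels, which are the best known to us:

- a one-sided randomized kernel, running in expected polynomial time, with $O(k\log^3k)$ elements and $O(k^d\log^{2d-2}k)$ sets;
- a deterministic kernel with $O(k^{7/4}\log^{3/2}k)$ elements and $O(k^{d+3/2}\log k)$ sets.

In both, the output parameter obeys the same bound as the number of elements. Kundu et al. [7] have since used related encodings in conditional subexponential algorithms. Their reduction produces superpolynomially many formulas and is not a kernel.

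### Our results

**Theorem 1.** *$d$-Hitting Set has a one-sided randomized kernel, running in worst-case polynomial time, with $O(k\log^3k)$ elements, $O(k^d\log^{d+1}k)$ sets, and parameter $O(k\log^3k)$.*

**Theorem 2.** *$d$-Hitting Set has a deterministic kernel with $O(k^{1+1/(d-1)}\log^{7/2}k)$ elements, $O(k^{d+1}\log^{d+2}k)$ sets, and parameter $O(k^{1+1/(d-1)}\log^{7/2}k)$.*

Since $d+1\le 2d-2$ and $1+\frac1{d-1}\le\frac32<\frac74$, these imply both theorems of [10], including the bounds on sets and parameters. Theorem 2 improves all three deterministic bounds by a polynomial factor. A final remark lowers the element bound of Theorem 1 to $O(k\log^{2+1/(d-1)}k)$.

### The idea

Membership in a Bloom filter [2] is a conjunction of table bits. So the statement "the filter accepts some element of $A$" is a CNF formula of width $|A|\le d$. The obstacle is false positives: there are too many elements to rule them out one by one.

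We therefore store all binary prefixes of the solution's elements. Every other element has a prefix among $O(k\log k)$ *gap strings*, which are easy to read off from the solution. It suffices to check that the filters reject those strings. This check is sound for **every** choice of hash functions. Choosing them at random gives Theorem 1, and letting the formula guess them gives Theorem 2.

### Comparison and credit

The proof in [10] uses a maximal packing to control clause width and then builds two separate encodings.

- The randomized encoding uses second-level perfect hashing, a function selector in each bucket, guarded copies of an address table, and an enumeration of local selector choices.
- The deterministic encoding uses a bounded-load hash family with a second-moment analysis, evaluation tables verified by Beneš permutation networks, and a balancing of their costs.

We need neither the packing nor these devices, and one correctness proof serves both theorems. The only kernelization result we use without proof is the sunflower kernel.

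From [10] we keep the passage through a $d$-CNF formula with few variables, the distributive expansion of the hitting condition, and random buckets of logarithmic load. We also keep the idea of letting the formula choose a hash function based on polynomial evaluation.

Our other ingredients have precedents elsewhere. Keeping one Bloom filter for each prefix length is known from range filters [8]. Covering the complement of a small set by few subtrees is the complete-subtree method of [9]. Spreading the digits of an index over the literals of a clause is in the spirit of the OR-compositions in [4, 5].

## 2. Standard preliminaries

We solve instances with $k\le1$ or $\emptyset\in\mathcal S$ directly. Otherwise we apply the sunflower kernel [3, 6]. In polynomial time it gives an equivalent instance with the same $k$ and with $|U|,|\mathcal S|=O(k^d)$.

Put $\ell=\lceil\log(|U|+8k)\rceil=\Theta(\log k)$, and rename the elements so that
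$$U\subseteq\{0,1\}^\ell\setminus\{0^\ell,1^\ell\}.$$
We write $v[j]$ for the prefix of $v$ of length $j$, and $[n]$ for $\{1,\dots,n\}$. Strings of equal length are compared lexicographically.

A *system* is a Boolean circuit of fan-in at most two, together with clauses that each have at most $d$ literals. A literal is a gate or its negation, and inputs count as gates. The system is *satisfiable* if some input makes all its clauses true. The next lemma combines two textbook reductions [3, 11].

**Lemma 1.** *A system with $N$ gates and $M$ clauses can be turned in polynomial time into an equivalent $d$-Hitting Set instance with $2N$ elements, $O(N+M)$ sets, and parameter $N$.*

*Proof.* Regard the gates as variables, and express the definition of each non-input gate by at most four clauses of width at most $3\le d$. Take the $2N$ literals as elements. Take all clauses and all pairs $\{g,\neg g\}$ as sets. A hitting set of size at most $N$ contains exactly one literal of each pair. Such hitting sets are therefore exactly the satisfying assignments. ∎

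## 3. The certificate

### Gap strings

Consider a list $z_1,\dots,z_b\in\{0,1\}^\ell$, not necessarily sorted, and put $z_0=0^\ell$ and $z_{b+1}=1^\ell$. For each $0\le i\le b$, each $j\in[\ell]$, and each of the two strings $z=z_i,z_{i+1}$, form a *candidate* $w$ by flipping the last bit of $z[j]$. This gives $2\ell(b+1)$ candidates, counted with repetition. The candidate is a *gap string* if
$$z_i[j]<w<z_{i+1}[j].$$

**Lemma 2.**

(a) *Every $v\in U$ that is not on the list has a prefix that is a gap string.*

(b) *If the list is nondecreasing, then no gap string is a prefix of an entry.*

*Proof.* (a) Since $z_0<v<z_{b+1}$ and $v$ is not on the list, some $i$ satisfies $z_i<v<z_{i+1}$. Let $w=v[j]$ be the shortest prefix of $v$ that is a prefix of neither $z_i$ nor $z_{i+1}$. Then $v[j-1]$ is a prefix of one of them, so $w$ is a candidate. Also $z_i[j]\le w\le z_{i+1}[j]$, and both inequalities are strict by the choice of $w$.

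(b) Suppose $z_i[j]<w<z_{i+1}[j]$. Every entry $z$ satisfies $z\le z_i$ or $z\ge z_{i+1}$, so $z[j]\ne w$. ∎

### Definition and correctness

Fix a map $\beta:U\to[B]$ that divides $U$ into *buckets*, and a list length $b\ge1$. Each bucket will have its own list. Put
$$K=2\ell B(b+1),\qquad t=\lceil\log(8K)\rceil,$$
so that $K$ is the total number of candidates. For each *round* $r\in[t]$, fix a hash function $h_r$ from strings of length at most $\ell$ to $\{0,1\}^s$.

A *certificate* consists of

- a list of $b$ strings from $\{0,1\}^\ell$ for each bucket $c\in[B]$, and
- a table bit $T_r[c,j,\tau]$ for all $r\in[t]$, $c\in[B]$, $j\in[\ell]$ and $\tau\in\{0,1\}^s$.

Write $F_r(c,w)=T_r[c,|w|,h_r(w)]$ for the answer of the filter on the string $w$. We require three conditions.

**(C1)** At most $k$ of the $Bb$ list entries differ from $0^\ell$.

**(C2)** For every bucket $c$ and every gap string $w$ of its list, $F_r(c,w)=1$ in fewer than $t/d$ rounds $r$.

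**(C3)** For every round $r$ and every $A\in\mathcal S$, some $v\in A$ has $F_r(\beta(v),v[j])=1$ for all $j\in[\ell]$.

**Lemma 3 (soundness).** *For any $\beta,h_1,\dots,h_t$, if a certificate exists, then the instance has a solution.*

*Proof.* By (C1), at most $k$ elements of $U$ occur on the lists. We show that they meet every $A\in\mathcal S$. Since $|A|\le d$, some $v\in A$ witnesses (C3) in at least $t/d$ rounds. By (C2), no prefix of $v$ is a gap string of the list of bucket $\beta(v)$. By Lemma 2(a), $v$ is on that list. ∎

**Lemma 4 (completeness).** *Let $Z$ be a solution with at most $b$ elements in each bucket. Choose $h_1,\dots,h_t$ independently at random so that*
$$\Pr[h_r(u)=h_r(w)]\le 4^{-d}/b\quad\text{for all distinct $u,w$ of equal length.}\tag{1}$$
*Then a certificate exists with probability at least $7/8$.*

*Proof.* Let $Z_c=Z\cap\beta^{-1}(c)$. As the list of bucket $c$, take $Z_c$ in increasing order, padded at the front with copies of $0^\ell$. Set $T_r[c,j,\tau]=1$ exactly when $\tau=h_r(z[j])$ for some $z\in Z_c$. Then (C1) and (C3) hold.

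The lists do not depend on the hash functions. Fix a gap string $w$ of bucket $c$. By Lemma 2(b), it is not a prefix of any of the at most $b$ elements of $Z_c$. Hence (1) gives $\Pr[F_r(c,w)=1]\le4^{-d}$, and these events are independent for different $r$. By a union bound over sets of rounds, the probability that at least $t/d$ of them occur is at most
$$2^t\,(4^{-d})^{t/d}=2^{-t}.$$
Thus (C2) fails with probability at most $K2^{-t}\le1/8$. ∎

In both applications $Bb=O(k)$, so $K=O(k\ell)$ and $t=O(\ell)$. In both, the hash functions have the form
$$h_r(w)=\bigoplus_{i\,:\,w_i=1}a_{r,i},\qquad a_{r,1},\dots,a_{r,\ell}\in\{0,1\}^s,\tag{2}$$
where $w_i$ is the $i$-th bit of $w$ and $\oplus$ is bitwise XOR.

## 4. Proof of Theorem 1

**Random choices.** Let $B\ge1$ be the least power of two that is at least $k/\ell$. Let $b=6\ell$ and $s=\lceil\log(4^db)\rceil$. Then $B\le k$, $6k\le Bb=O(k)$, and $2^s=O(\ell)$. Choose all values $\beta(v)$ and all vectors $a_{r,i}$ independently and uniformly. Distinct strings of equal length collide under (2) with probability $2^{-s}$, so (1) holds.

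For a fixed solution, the probability that some bucket receives at least $b$ of its elements is at most
$$B\binom kb B^{-b}\le k\Bigl(\frac{ek}{bB}\Bigr)^b\le k2^{-b}\le\frac18.$$
By Lemma 4, a YES-instance therefore has a certificate with probability at least $3/4$. By Lemma 3, a NO-instance never has one.

It remains to express the existence of a certificate as a small system. Its inputs are the list bits and table bits. There are $Bb\ell+tB\ell2^s=O(k\ell^2)$ of them.

**Conditions (C1) and (C2).** We check these with the following circuit and require its output to be true by a unit clause.

1. Check (C1) with a binary counter. Form the candidates and test which are gap strings, using two comparisons each. This takes $O(K\ell)$ gates.
2. Compute $h_r(w)$ for all candidates $w$ and rounds $r$. For a string $z$, the values $h_r(z[1]),\dots,h_r(z[\ell])$ are running XORs, and flipping the last bit of $z[j]$ changes the hash by $a_{r,j}$. This takes $O(Kts)$ gates.
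3. Look up each $F_r(c,w)$ with a multiplexer on the $2^s$ bits $T_r[c,|w|,\cdot]$. This takes $O(Kt2^s)$ gates.
4. For each candidate, count the ones among its $t$ answers. If it is a gap string, check that there are fewer than $t/d$. This takes $O(Kt\log t)$ gates.

In total there are $N=O(k\ell^3)$ gates.

**Condition (C3).** By distributivity, (C3) for round $r$ is the conjunction of the clauses
$$\bigvee_{v\in A}T_r\bigl[\beta(v),\,j_v,\,h_r(v[j_v])\bigr]\qquad\text{for all }A\in\mathcal S\text{ and }(j_v)_{v\in A}\in[\ell]^A.\tag{3}$$
The algorithm knows $\beta$ and $h_r$, so each of these is a clause on at most $d$ specific inputs. Over all rounds there are at most $t|\mathcal S|\ell^d=O(k^d\ell^{d+1})$ such clauses.

The system is built in polynomial time from polynomially many fair coin flips. Lemma 1 completes the proof. ∎

## 5. Proof of Theorem 2

We now use a single bucket and make the hash functions part of the input of the system. To keep the number of gates small, we need one observation.

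**Lemma 5.** *Let $x$ be a sequence of $s$ gates, where $d-1$ divides $s$, and let $Y$ be a nonempty set of gates. After adding $O(|Y|\,2^{s/(d-1)})$ gates in total, we can write every implication*
$$x=\tau\ \Longrightarrow\ y_1\vee\dots\vee y_{d-1}\vee u$$
*as one clause of width at most $d$. Here $\tau\in\{0,1\}^s$, the gates $y_1,\dots,y_{d-1}\in Y$ need not be distinct, and $u$ is any literal.*

*Proof.* Cut $x$ into blocks $x^1,\dots,x^{d-1}$ of equal length, and cut $\tau$ in the same way. A decoder with $O(2^{s/(d-1)})$ gates computes the bits $[x^i\ne\sigma]$ for all $i$ and all block values $\sigma$. For all $y\in Y$, $i$ and $\sigma$, add the gate $g_{y,i,\sigma}=y\vee[x^i\ne\sigma]$. The implication is then the clause
$$g_{y_1,1,\tau^1}\vee\dots\vee g_{y_{d-1},d-1,\tau^{d-1}}\vee u.\qquad∎$$

**Hash functions.** Take $B=1$ and $b=k$. Let $s$ be the least multiple of $d-1$ with $2^s\ge4^dk\ell$, and put
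$$q=2^s=O(k\ell),\qquad p=q^{1/(d-1)}.$$
Identify $\{0,1\}^s$ with the field $\mathbb F_q$, so that addition is XOR. An irreducible polynomial defining this field can be found by exhaustive search in time $q^{O(1)}$.

In (2), use $a_{r,i}=\alpha_r^i$ for a *seed* $\alpha_r\in\mathbb F_q$. Distinct strings of equal length collide only if $\alpha_r$ is a root of a fixed nonzero polynomial of degree at most $\ell$. Since $\ell/q\le4^{-d}/b$, uniform seeds satisfy (1). By Lemmas 3 and 4, the instance has a solution if and only if **some** seeds $\alpha_1,\dots,\alpha_t$ admit a certificate.

**The system.** The inputs are the seeds, the list, and the $t\ell q=O(k\ell^3)$ table bits. We compute all powers $\alpha_r^i$ with $\ell^{O(1)}$ gates. Steps 1, 2 and 4 of Section 4 are unchanged, and they take $O(k\ell^3)$ gates because $s=O(\ell)$. Lemma 5 handles the two remaining parts.

*The lookups of step 3.* For each candidate $w$ and round $r$, add an input $y$. Apply Lemma 5 with $x=h_r(w)$ and $Y=\{y\}$ to impose
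$$h_r(w)=\tau\ \Longrightarrow\ y\vee\neg T_r[1,|w|,\tau]\qquad\text{for all }\tau\in\{0,1\}^s.$$
These clauses say exactly that $y\ge F_r(1,w)$. Feed $y$ to step 4 in place of $F_r(1,w)$. If step 4 accepts these upper bounds, then (C2) holds. Conversely, if (C2) holds, we can take $y=F_r(1,w)$. This part uses $O(Ktp)=O(k\ell^2p)$ gates and $Ktq=O(k^2\ell^3)$ clauses.

*Condition (C3).* For each round $r$, apply Lemma 5 once, with $x=\alpha_r$ and with $Y$ the set of the $\ell q$ table bits of that round. For every $\alpha\in\mathbb F_q$ and every clause $C$ that (3) prescribes when the seed is $\alpha$, impose
$$\alpha_r=\alpha\ \Longrightarrow\ C.$$
The clause $C$ is a nonempty disjunction of at most $d$ gates of $Y$. After repeating a literal if necessary, it has the form required by Lemma 5. These implications say exactly that (C3) holds for the seeds given as input. This part uses $O(t\ell qp)=O(k\ell^3p)$ gates and at most $tq|\mathcal S|\ell^d=O(k^{d+1}\ell^{d+2})$ clauses.

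The system is therefore satisfiable if and only if the instance has a solution. It is built in deterministic polynomial time. It has $O(k^{d+1}\log^{d+2}k)$ clauses, and its number of gates is
$$O\bigl(k\ell^3(k\ell)^{1/(d-1)}\bigr)=O\bigl(k^{1+1/(d-1)}\log^{7/2}k\bigr).$$
Lemma 1 completes the proof. ∎

**Remark.** The lookups above can also replace the multiplexers in Section 4, after rounding $s$ up to a multiple of $d-1$. There $2^s=O(\ell)$, so step 3 then costs $O(k\ell^{2+1/(d-1)})$ gates and $O(k\ell^3)$ clauses. The inputs and the other steps use $O(k\ell^2\log\ell)$ gates. Hence Theorem 1 holds with $O(k\log^{2+1/(d-1)}k)$ as the bound on both the elements and the parameter, and with the same bound on sets.
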